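\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title{Sharp transfer of regularity for the Navier--Stokes equations from $\RR^3$ to large domains with no-slip walls}
\author{Claude}
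\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be a strong solution of the Navier--Stokes equations on $\RR^3\times(0,T)$, $T\le\infty$, with compactly supported data, and let $K\le\int_0^T\|\na u\|_\infty$ be its total compression. We prove that the no-slip problem has a strong solution $w$ on $(0,T)$ in every open set containing $B_R$, once $R$ exceeds $\ee^{K/4}$ times a polynomial factor. For centrally symmetric sets $\ee^{K/5}$ suffices. On $B_R$ the $L^2$ errors of the velocity, its gradient and the pressure gradient have orders $R^{-5/2}$, $R^{-3}$ and $R^{-5/2}$, with no growth in time, and we compute their leading terms. The result allows a localized force of mean zero. In this class the exponents $1/4$ and $1/5$ are optimal: for smaller exponents $w$ can blow up while $u$ stays smooth.
\end{abstract}

\section{Introduction}
We compare two solutions of the incompressible Navier--Stokes equations
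\begin{equation}\label{NSE}
\p_t u-\Delta u+u\cdot\na u+\na p=f,\qquad \div u=0,\qquad u(0)=u_0,
\end{equation}
with the same compactly supported data. One, $(u,p)$, lives on $\RR^3$. The other, $(w,\tilde p)$, lives on a large open set $\Omega$ and satisfies $w=0$ on $\p\Omega$. If $u$ is regular up to time $T$, we ask how large $\Omega$ must be for $w$ to be regular too, and how close $w$ then is to $u$. For the classical theory of \eqref{NSE} see \cite{RRS}.

Heywood \cite{Hey} obtained weak solutions on $\RR^3$ as limits of solutions on expanding domains. Robinson \cite{Rob} proved by compactness that regularity passes from $\RR^3$ to large periodic boxes. The first quantitative theorem is due to O\.za\'nski \cite{Oz}. He showed that if $f=0$, $u_0\in C_0^5(B_{R_0})$ and $\|u(t)\|_{H^5}+\|u(t)\|_{W^{5,\infty}}\le M$ on $[0,T]$, then, for every $a<3/2$, the solution on $B_R$ is strong provided that $R\gtrsim_{a,M,u_0}\ee^{CM^4T/a}$, and
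\begin{equation}\label{old}
\|\na(u-w)(t)\|_{L^2(B_R)}+t^{-1/q}\|\na(p-\tilde p)\|_{L^q(0,t;L^2(B_R))}\lec_{a,q,M,u_0}\ee^{CM^4t}R^{-a}.
\end{equation}
Li and Su \cite{LS} treated higher derivatives and dimensions under a smallness assumption; their rate for the first term in \eqref{old} is $R^{-3/2}$. For periodic boxes of size $R$, He, Li, Xu and Yao \cite{HLXY} proved an $L^2$ error $R^{-a}$, $a<5/2$, for data in weighted spaces, with a threshold exponential in $T$ and in a Sobolev energy of $u$; see also \cite{Box}.

We determine the optimal rates for the no-slip problem and the optimal exponential in the threshold. We assume that $u_0\in H^1$ is divergence free, that $f=\div F\in L^2(0,T;L^2)$, and that for some length $L>0$
\begin{equation}\label{data}
\operatorname{supp}u_0\subset \overline{B_L},\quad \operatorname{supp}F\subset \overline{B_L}\times[0,L^2],\quad
\|u_0\|_2^2+\|F\|_{L^2L^2}^2+\|F\|_{L^\infty L^1}\le L .
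\end{equation}
Here $L^qX=L^q(0,T;X)$. In the setting of \cite{Oz} one takes $F=0$ and $L=R_0+\|u_0\|_2^2$. The solution enters through two scale-invariant numbers,
\[
\mu:=1+L^{1/2}\|\na u\|_{L^\infty L^2},\qquad K:=\int_0^T\kappa(u(t))\dd t,\qquad
\kappa(u):=\sup_{x\in\RR^3,\ |\xi|=1}\big(-\xi\cdot(\xi\cdot\na)u(x)\big).
\]
Thus $\kappa(u)\in[0,\|\na u\|_\infty]$ is the largest rate of compression.

\begin{thm}[Main result]\label{thm_main}
There is an absolute constant $C_*$ with the following property. Let $T\in(0,\infty]$, assume \eqref{data}, and let $u$ be a strong solution of \eqref{NSE} on $\RR^3\times(0,T)$. Let $\Omega$ be any open set containing $B_R$. Put $m=5$ if $\Omega=-\Omega$, and $m=4$ otherwise. If
\begin{equation}\label{threshold}
R\ge C_*L\,(\mu\,\ee^{K})^{1/m},
\end{equation}
then the no-slip problem on $\Omega$ has a unique strong solution $w$ on $(0,T)$ (see Definition~\ref{def_strong}). With $\Lambda:=R/L$ and $\delta:=\ee^K\Lambda^{-m}$,
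\begin{equation}\label{est1}
L^{-\frac12}\|u-w\|_{L^\infty L^2(\Omega)}\lec\Lambda^{-5/2}+\delta,\qquad
L^{\frac12}\|\na(u-w)\|_{L^\infty L^2(\Omega)}\lec\Lambda^{-5/2}+\mu^2\delta .
\end{equation}
If $\Omega=R\Omega_0$ for a smooth bounded domain $\Omega_0$, then moreover, for every $q\in(1,\infty)$,
\begin{equation}\label{est2}
\begin{split}
L^{\frac12}\|\na(u-w)\|_{L^\infty L^2(\Omega)}&\lec_{\Omega_0}\Lambda^{-3}+\mu^2\delta,\\
L^{\frac32-\frac2q}\|\na(p-\tilde p)\|_{L^qL^2(\Omega)}&\lec_{\Omega_0,q}\Lambda^{-5/2}+\mu^4\delta .
\end{split}
\end{equation}
\end{thm}

Subscripts list what an implicit constant depends on; those in \eqref{est1} are absolute. For the ball, the threshold $\ee^{CM^4T/a}$ becomes at most $\ee^{MT/5}$, and it stops growing with $T$ (Corollary~\ref{cor}). The rates $R^{-a}$ in \eqref{old} become $R^{-3}$ and $R^{-5/2}$, and the exponential multiplies only a term of order $R^{-5}$. These rates are exact.

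\begin{thm}[Optimality of the rates]\label{thm_rates}
In Theorem~\ref{thm_main} let $\Omega=B_R$ and $K<\infty$. Let $Q(t)$ be the symmetric trace-free part of $\int_{\RR^3}(u\otimes u-F)\dd x$, and write $|Q|^2=Q:Q$. For $t\in(0,T)$ and $q\in(1,\infty)$, as $R\to\infty$,
\begin{align*}
R^5\|(u-w)(t)\|_{L^2(B_R)}^2&\to\frac{27}{20\pi}\Big|\int_0^tQ(s)\dd s\Big|^2,\\
R^6\|\na(u-w)(t)\|_{L^2(B_R)}^2&\to\frac{45}{4\pi^{3/2}}\int_0^t\!\!\int_0^t\frac{Q(s):Q(s')}{\sqrt{2t-s-s'}}\dd s\dd s',\\
R^5\|\na(p-\tilde p)\|_{L^q(0,t;L^2(B_R))}^2&\to\frac{27}{20\pi}\|Q\|_{L^q(0,t)}^2 .
\end{align*}
The last two limits are positive unless $Q=0$ almost everywhere in $(0,t)$.
\end{thm}

For instance, if $f=0$ and $u_0\neq0$ has vanishing third component, then $Q$ is continuous and $Q(0)\ne0$. (The arXiv version of \cite{LS} states a bound of order $R^{-3}$ for the pressure gradient. The third limit is incompatible with it for such data.)

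\begin{thm}[Optimality of the threshold]\label{thm_blowup}
Let either $\Omega=B_R$ and $m=5$, or $\Omega=\{x_3<R\}$ and $m=4$. For every sufficiently large $R$ there are $T\in(1,2)$ and $F\in C^\infty(\RR^3\times[0,T])$ such that, for $u_0=0$ and $f=\div F$:
\begin{enumerate}
\item[(i)] condition \eqref{data} holds and $u$ is strong and smooth on $\RR^3\times[0,T]$, with $L,\mu\le(\log R)^C$ and $\ee^K\le R^m(\log R)^C$ for an absolute constant $C$;
\item[(ii)] the solution $w$ on $\Omega$ blows up at time $T$.
\end{enumerate}
Hence \eqref{threshold} cannot be replaced by $R\ge C'L\mu^{C'}\ee^{cK}$ with $c<1/m$, for any $C'$.
\end{thm}

Theorem~\ref{thm_blowup} uses the recent construction of blow-up under a smooth force \cite{OAI,LR}. Theorems~\ref{thm_main} and \ref{thm_rates} do not. We claim no lower bound on the threshold when $f=0$, since that would require an unforced singularity in a ball or half-space.

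We give the proof of Theorem~\ref{thm_main} here, leaving its estimates to Section~\ref{sec_main}.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Replacing $u$ by $Lu(Lx,L^2t)$ and $F$ by $L^2F(Lx,L^2t)$, we may assume that $L=1$. We write
\[
w=u+z+v,\qquad \tilde p=p+p_z+p_v,
\]
where $(z,p_z)$ solves the homogeneous Stokes equations in $\Omega$ with zero initial data and boundary value $-u$. Section~\ref{sec_decay} gives far-field bounds for $u$ with absolute constants. From them we deduce in Section~\ref{sec_corr} that
\begin{equation}\label{z1}
\|z\|_{L^\infty H^1}+\|\na z\|_{L^2L^2}\lec R^{-5/2},
\end{equation}
and that the interaction $G:=u\cdot\na z+z\cdot\na u$ is much smaller:
\begin{equation}\label{G}
\|G\|_{L^1L^2}+\|G\|_{L^2L^2}+\mu^{-1}\|G\|_{L^\infty L^2}\lec R^{-m}.
\end{equation}
In the smooth case $\Omega=R\Omega_0$ we also get, for $1\le q\le\infty$,
\begin{equation}\label{z2}
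\|\na z\|_{L^\infty L^2}\lec_{\Omega_0}R^{-3},\quad \|\na p_z\|_{L^qL^2}\lec_{\Omega_0}R^{-5/2},\quad\|z\cdot\na z\|_{L^qL^2}\lec_{\Omega_0}R^{-5}.
\end{equation}
In Section~\ref{sec_rem} we show that under \eqref{threshold} the solution $w$ exists on $(0,T)$, and
\begin{equation}\label{v}
\|v\|_{L^\infty L^2}\lec\delta,\qquad\|\na v\|_{L^\infty L^2}\lec\mu^2\delta,\qquad\|\na p_v\|_{L^qL^2}\lec_{\Omega_0,q}\mu^4\delta,
\end{equation}
the last bound in the smooth case and for $1<q<\infty$. Adding \eqref{v} to \eqref{z1} and \eqref{z2} gives \eqref{est1} and \eqref{est2}.
\end{proof}

The scheme of decay estimates, truncation and stability is that of \cite{Oz}. The main difference is that the truncation error is first solved away by the linear flow $z$. Near the origin, where $u$ is large, $z$ is a drift of size $R^{-4}$ plus a strain of size $R^{-5}$, and the drift vanishes to leading order in a symmetric domain. This is the disturbance that $u$ can amplify by $\ee^K$. For Theorem~\ref{thm_blowup} we build a vortex that amplifies it at the full rate. We then apply a force that makes a fluid at rest blow up, but is harmless in a fast stream.

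\begin{cor}[Unforced solutions]\label{cor}
Let $f=0$, let $u_0$ be supported in $B_{R_0}$, and put $L=R_0+\|u_0\|_2^2$. Then $K<\infty$ for every strong solution $u$, also if $T=\infty$. In particular, if $u$ is global, then so is $w$ in every open set containing a sufficiently large ball $B_R$. If $\|\na u(t)\|_2,\|\na u(t)\|_\infty\le M$ on $(0,T)$, then Theorem~\ref{thm_main} applies to $B_R$ whenever
\[
R\ge CL\,(1+L^{1/2}M)^{1/5}\exp\big(\tfrac15M\min(T,CL^2)\big).
\]
\end{cor}
\begin{proof}
By \eqref{decay} below, $\|\na u(t)\|_\infty\lec L^3t^{-5/2}$ for $t\ge CL^2$, so these times contribute at most $C$ to $K$. On bounded intervals the local theory for $H^1$ data gives $\|\na u(t)\|_\infty=O(t^{-3/4})$.
\end{proof}

\section{Proof of the main result}\label{sec_main}
It remains to prove \eqref{z1}--\eqref{v}. Throughout this section $L=1$.

\subsection{Preliminaries}
Let $\cH$ and $\cV$ be the closures of the divergence-free fields in $C_0^\infty(\Omega)$ in $L^2$ and $H^1$. We extend their elements by zero. Let $\PP$ be the orthogonal projection onto $\cH$, and let $A\ge0$ be the self-adjoint operator on $\cH$ defined by the form $\|\na\varphi\|_2^2$ on $\cV$.

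\begin{defn}\label{def_strong}
A strong solution on $(0,T)$ is a function $w\in C([0,T);\cV)\cap L^\infty(0,T;\cV)$ with $w(0)=u_0$ and $\p_tw+Aw=\PP(f-w\cdot\na w)$ in $\cV'$.
\end{defn}

The spectral theorem, the inequality $\|\varphi\|_3^2\lec\|\varphi\|_2\|\na\varphi\|_2$ and duality give, in any open set,
\begin{equation}\label{semigroup}
\|A^{j/2}\ee^{-tA}\PP g\|_2\lec t^{-\frac14-\frac j2}\|g\|_{3/2}\quad(j=0,1),\qquad
\Big\|\na\int_0^t\ee^{-(t-s)A}\PP g\dd s\Big\|_2\le\|g\|_{L^2L^2}.
\end{equation}
Since $\|\varphi\cdot\na\psi\|_{3/2}\lec\|\na\varphi\|_2\|\na\psi\|_2$, the contraction principle gives a unique local strong solution, which continues as long as its $H^1$ norm is bounded; compare \cite{Mon}. On $\RR^3$, a half-space or a smooth bounded domain it belongs to $L^2H^2$ on bounded time intervals, so Definition~\ref{def_strong} agrees with the usual one. For $\Omega=R\Omega_0$ with $\Omega_0$ smooth and bounded, the Stokes estimates and scaling give
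\begin{equation}\label{agmon}
\|\na^2\varphi\|_2\lec_{\Omega_0}\|A\varphi\|_2,\qquad\|\varphi\|_\infty+\|\na\varphi\|_3\lec_{\Omega_0}\|\na\varphi\|_2^{1/2}\|A\varphi\|_2^{1/2}
\end{equation}
for $\varphi$ in the domain of $A$.

Write $\cC_r(x,t)=B_r(x)\times(t-r^2,t]$ and $\cC_r=\cC_r(0,0)$. We use Serrin's interior estimates (\cite{Ser}, \cite[Chapter~13]{RRS}), which come from the vorticity equation and need no bound on the pressure. If $U\in L^\infty H^1(\cC_1)$ is divergence free and $\p_tU-\Delta U+\na P=g$ in $\cC_1$, then
\begin{align}
\|\na^kU\|_{L^\infty(\cC_{1/2})}&\lec_k\|U\|_{L^\infty L^2(\cC_1)}+\|g\|_{L^\infty C^k(\cC_1)},\label{int1}\\
\|\na^kU\|_{L^\infty(\cC_{1/2})}&\lec_k\|U\|_{L^\infty L^6(\cC_1)}\quad\text{if }g=-U\cdot\na U\text{ and }\|U\|_{L^\infty L^6(\cC_1)}\le1.\label{int2}
\end{align}
We also use the Caffarelli--Kohn--Nirenberg criterion (\cite{CKN}, \cite[Chapter~15]{RRS}): if a suitable solution of the unforced equations has $\epsilon:=r^{-2}\int_{\cC_r}(|u|^3+|p|^{3/2})$ below an absolute constant, then $|u|\lec\epsilon^{1/3}r^{-1}$ in $\cC_{r/2}$.

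Finally, fix a smooth radial $\chi$ that equals $0$ near $\overline{B_{1/2}}$ and $1$ near $\RR^3\setminus B_1$. Let $g$ be divergence free in $\{|x|>1/2\}$, with zero flux through the spheres about the origin. Put
\[
\cT g:=\chi g-\mathcal B(\na\chi\cdot g),
\]
where $\mathcal B$ is the Bogovski\u\i\ operator of the shell $\{1/2<|x|<1\}$; see \cite[Section~III.3]{Gal}. Then $\cT g$ is divergence free, vanishes in $B_{1/2}$ and equals $g$ outside $B_1$, and $\cT$ is bounded in every $H^k$ norm over the shell. After averaging we may assume that $\cT$ commutes with $g\mapsto g(-\,\cdot)$. We write $\cT_R$ for $\cT$ dilated by $R$.

\subsection{The far field of strong solutions in $\RR^3$}\label{sec_decay}
Put $D=D(x,t):=|x|+\sqrt t$ and $g^e(x):=\frac12(g(x)+g(-x))$. For a symmetric trace-free matrix $S$ let
\[
\Phi_S(x):=\frac{x\cdot Sx}{|x|^5},\qquad\text{and put}\quad p^0:=\frac3{4\pi}\Phi_{Q(t)}.
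\]
The decay rate $D^{-4}$ and the role of $Q$ are well known \cite{DS,Miy,BV}. We need a version for large solutions whose constants do not involve $\mu$, $K$ or $T$.

\begin{lem}\label{lem_decay}
We have $\|\na u\|_{L^2L^2}\le1$, $\|u(t)\|_2\lec(1+t)^{-5/4}$ and $|Q(t)|\lec(1+t)^{-2}$. There is an absolute constant $C_0$ such that, for all $k\ge0$,
\begin{align}
&|\na^ku|\lec_kD^{-4-k},\qquad|\na^ku^e|\lec_kD^{-5-k}&&\text{if }D\ge C_0,\label{decay}\\
&|\na^k(p-p^0)|\lec_k|x|^{-4-k}(1+t)^{-2}&&\text{if }|x|\ge C_0.\label{pdecay}
\end{align}
\end{lem}
\begin{proof}
The energy identity and \eqref{data} give $\|u(t)\|_2^2+\int_0^t\|\na u\|_2^2\le1$. Let $\Sigma:=u\otimes u-F$. Then
\begin{equation}\label{duhamel}
u(x,t)=\ee^{t\Delta}u_0(x)-\int_0^t\!\!\int\cK(x-y,t-s)\Sigma(y,s)\dd y\dd s,
\end{equation}
where the kernel $\cK$ of $\ee^{t\Delta}\PP\div$ is odd in $x$ and satisfies $|\na^k\cK|\lec_k D^{-4-k}$.

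We begin with Schonbek's Fourier splitting \cite{Sch}. Since $\int u_0=0$, we have $|\hat u(\xi,t)|\lec|\xi|I(t)$, where $I(t):=1+\int_0^t\|u\|_2^2$. So for $t\ge1$
\[
\frac{\mathrm d}{\mathrm dt}\big(t^3\|u\|_2^2\big)=3t^2\|u\|_2^2-2t^3\|\na u\|_2^2\lec t^2\int_{|\xi|^2\le C/t}|\hat u|^2\lec t^{-1/2}I(t)^2,
\]
and hence $\|u\|_2^2\lec t^{-5/2}I^2$. Starting from $I\lec t$ we obtain $I\lec t^{1/2}$, then $I\lec1$, and so $\|u\|_2\lec(1+t)^{-5/4}$. Interpolation and the Calder\'on--Zygmund inequality now give $\iint(|\Sigma|+|u|^3+|p|^{3/2})\lec1$.

Extend $u$ and $p$ by zero to $t<0$. For $(y,s)\in\cC:=\cC_{D/4}(x,t)$ with $s\ge0$ we have $D(y,s)\ge D/2$. Thus, when $D$ is large, $u$ is a suitable solution of the unforced equations in $\cC$, and the Caffarelli--Kohn--Nirenberg criterion gives $|u|\lec D^{-5/3}$. Also $|\ee^{t\Delta}u_0|\lec D^{-4}$, because $\int u_0=0$. Splitting the integral in \eqref{duhamel} into $\cC$ and its complement, we get
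\[
|u(x,t)|\lec D^{-4}+D\sup_{\cC}|u|^2 .
\]
This improves the exponent $5/3$ to $7/3$, then to $11/3$, and then to $4$, with $C_0$ enlarged each time. The bounds on $\na^ku$ follow from \eqref{int2}. Splitting at $|y|=C_0\sqrt{1+t}$ we also obtain
\begin{equation}\label{moment}
\int(1+|y|)|\Sigma(y,t)|\dd y\lec(1+t)^{-2},
\end{equation}
which bounds $Q$.

The heat kernel is even and $\int u_0=0$, so Taylor's formula gives $|(\ee^{t\Delta}u_0)^e|\lec D^{-5}$. The even part of the integral in \eqref{duhamel} has kernel $\frac12(\cK(x-y,t-s)-\cK(x+y,t-s))$. Where $D(y,s)\le D/2$ this kernel is $O(|y|D^{-5})$, which contributes $O(D^{-5})$ by \eqref{moment}. Elsewhere $|\Sigma|\lec D(y,s)^{-8}$, which contributes $O(D^{-7})$. Hence $|u^e|\lec D^{-5}$. The derivatives of $u^e$ are bounded by \eqref{int1} with $g=-(u\cdot\na u)^e$.

Finally, $p=E_{ij}*\Sigma_{ij}$ and $p^0=E_{ij}\int\Sigma_{ij}$, where $E_{ij}=\p_i\p_j(4\pi|x|)^{-1}$. Fix $x$, and let $\zeta$ be a standard cutoff supported in $B_{|x|/2}(x)$ and equal to $1$ on $B_{|x|/4}(x)$. Putting all derivatives on $\zeta\Sigma$, we see that $\zeta\Sigma$ contributes $O(|x|^{-k}D^{-8})$ to $\na^kp(x)$. For the remaining part we use \eqref{moment} and
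\[
|(1-\zeta(y))\na^kE_{ij}(x-y)-\na^kE_{ij}(x)|\lec_k|y|\,|x|^{-4-k}\qquad(y\in\RR^3).
\]
This proves \eqref{pdecay}.
\end{proof}

\subsection{The Stokes correction}\label{sec_corr}
Let $R\ge2C_0$. We call a field $g$ on $\{|x|\ge R/2\}\times[0,T)$ \emph{$\varepsilon$-admissible} if it is divergence free, has zero flux, vanishes at $t=0$, and satisfies
\[
|\na^kg|\le\varepsilon D^{-4-k}\ \ (k\le3),\qquad|\na^k\p_tg|\le\varepsilon\big(D^{-6-k}+|x|^{-4-k}(1+t)^{-2}\big)\ \ (k\le1).
\]
By Lemma~\ref{lem_decay} and \eqref{NSE}, $u$ is $C$-admissible. Since $\na p^0$ is odd, $u^e$ is $C/R$-admissible.

The \emph{correction} of an admissible $g$ is $z:=y-b$, where
\[
b:=\cT_Rg,\qquad h:=\p_tb-\Delta b,\qquad y(t):=\int_0^t\ee^{-(t-s)A}\PP h(s)\dd s .
\]
It solves the homogeneous Stokes equations in $\Omega$, vanishes at $t=0$, and equals $-g$ outside $\Omega$. By uniqueness, $z$ does not change if we add to $b$ a divergence-free field that is Lipschitz in time with values in $H_0^2(B_R)$ and vanishes at $t=0$. Put
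\[
\omega(t):=(1+t/R^2)^{-1},\qquad\gamma(t):=(1+t)^{-2}+R^{-2}\omega(t)^2,
\]
so that $\|\gamma\|_{L^1}+\|\gamma\|_{L^\infty}\lec1$. Integrating the pointwise bounds over the shell and over $\{|x|>R\}$ gives
\begin{equation}\label{b}
\|b\|_2\lec\varepsilon R^{-\frac52},\quad\|\na^jb\|_2\lec\varepsilon R^{-\frac52-j}\omega^{\frac74}\ \ (j=1,2),\quad\|h\|_2+R\|\na h\|_2\lec\varepsilon R^{-\frac52}\gamma .
\end{equation}
The energy estimate for $y$, together with \eqref{semigroup}, and then \eqref{int1}, yield
\begin{equation}\label{zgen}
\|z\|_{L^\infty H^1}+\|\na z\|_{L^2L^2}\lec\varepsilon R^{-5/2},\qquad|\na^kz|\lec_k\varepsilon R^{-4-k}\ \text{ in }B_{R/2}.
\end{equation}

For $g=u$ this proves \eqref{z1}. If $\Omega=-\Omega$, then $z^e$ is the correction of $u^e$, and so $|z(0,t)|=|z^e(0,t)|\lec R^{-5}$. In either case $|z|\lec R^{-m}(1+|x|)$ and $|\na z|\lec R^{-5}$ in $B_{R/2}$. Using \eqref{decay} outside $B_{R/2}$, we obtain
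\[
\|G\|_2\lec R^{-m}\big(\|u\|_2+\|(1+|x|)\na u\|_2\big)+R^{-4}\omega^2\big(\|\na z\|_2+R^{-1}\|z\|_2\big).
\]
By Lemma~\ref{lem_decay} the first bracket is $O(1+\|\na u\|_2)$ for $t\le C_0^2$ and $O(t^{-5/4})$ afterwards. By \eqref{z1} the second term is $O(R^{-11/2})$ in both $L^1(0,T)$ and $L^\infty(0,T)$. This proves \eqref{G}.

For the rest of this subsection $\Omega=R\Omega_0$ is smooth and bounded, and constants may depend on $\Omega_0$. The next lemma accounts for the boundary layer.

\begin{lem}\label{lem_layer}
For $h\in H^1(\Omega)$ and $j=1,2$,
\[
\|A^{j/2}\ee^{-tA}\PP h\|_2\lec R^{-1/2}\,t^{\frac14-\frac j2}\,\ee^{-ct/R^2}\big(\|h\|_2+R\|\na h\|_2\big).
\]
\end{lem}
\begin{proof}
By scaling let $R=1$. Put $a=\PP h$, so that $\|a\|_{H^1}\lec\|h\|_{H^1}$. For $\varphi$ in the domain of $A$, the trace inequality $\|g\|^2_{L^2(\p\Omega)}\lec\|g\|_2\|g\|_{H^1}$ gives
\[
|\ip{A\varphi}a|=\Big|\ip{\na\varphi}{\na a}-\int_{\p\Omega}\p_n\varphi\cdot a\Big|\lec\|a\|_{H^1}\|\na\varphi\|_2^{1/2}\|A\varphi\|_2^{1/2}.
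\]
Let $\Pi_i$ be the spectral projection of $A$ on $[2^i,2^{i+1})$. Taking $\varphi=A^{-1}\Pi_ia$, we get $\|\Pi_ia\|_2\lec2^{-i/4}\|a\|_{H^1}$. Now sum over $i$, using that $A\ge c>0$.
\end{proof}

For $\nu\in(0,1)$ we have
\[
\int_0^t(t-s)^{-\nu}\ee^{-c(t-s)/R^2}\gamma(s)\dd s\lec_\nu(1+t)^{-\nu}\omega(t).
\]
For $t\le1$ this is clear. For $t>1$ split the integral at $t/2$ and use $\|\gamma\|_{L^1}\lec1$ and $t\gamma\lec\omega$. Lemma~\ref{lem_layer}, \eqref{agmon}, \eqref{b} and the inequality $R^{-2}\omega\le(1+t)^{-1}$ now give
\begin{equation}\label{zsmooth}
\|\na^jy\|_{L^2(\Omega)}+\|\na^jb\|_2\lec\varepsilon R^{-3}(1+t)^{\frac14-\frac j2}\omega\qquad(j=1,2).
\end{equation}
By Agmon's inequality, $\|z\cdot\na z\|_2\lec\varepsilon^2R^{-6}(1+t)^{-3/4}\omega$. Also
\begin{equation}\label{pz}
\na p_z=(I-\PP)(h+\Delta y),\qquad\|\na p_z\|_2\lec\varepsilon R^{-5/2}\gamma+\varepsilon R^{-3}(1+t)^{-3/4}\omega .
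\end{equation}
Since $\int_0^\infty(1+t)^{-3/4}\omega\dd t\lec R^{1/2}$, we obtain \eqref{z2}.

\subsection{The nonlinear remainder}\label{sec_rem}
Let $w$ be the maximal strong solution on $\Omega$ and put $v:=w-u-z$. The field $u-\cT_Ru\in H_0^1(B_R)$ is divergence free, so $u+z$ and $v$ take values in $\cV$. We have $v(0)=0$ and
\begin{equation}\label{veq}
\p_tv+Av=-\PP(\mathcal Q+G+z\cdot\na z),\qquad\mathcal Q:=w\cdot\na v+v\cdot\na(u+z).
\end{equation}
Testing with $v$ gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|v\|_2^2+\|\na v\|_2^2\le\kappa(u)\|v\|_2^2+C\|z\|_3\|\na v\|_2^2+\|G\|_2\|v\|_2+\|z\|_4^2\|\na v\|_2 .
\]
By \eqref{z1}, $C\|z\|_3\le1/4$ if $C_*$ is large, and $\int_0^T\|z\|_4^4\lec R^{-10}$. Define $E\ge0$ by
\[
E^2=\|v\|_2^2+\int_0^t\|\na v\|_2^2+2\int_t^T\|z\|_4^4 .
\]
Then $EE'\le\kappa(u)E^2+\|G\|_2E$, so by \eqref{G}, on the interval of existence,
\begin{equation}\label{vL2}
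\|v\|_{L^\infty L^2}+\|\na v\|_{L^2L^2}\lec\ee^KR^{-m}=\delta .
\end{equation}

We pass to $H^1$ by smoothing over short times, which avoids a second exponential. Suppose that $\|\na v\|_2\le\mu$ on $[0,t]$, and let $\tau:=c\mu^{-4}$. By \eqref{vL2} and $v(0)=0$ there is $t_1\in[\max(0,t-\tau),t]$ with $\|\na v(t_1)\|_2\lec\delta\tau^{-1/2}$. By \eqref{semigroup}, \eqref{z1} and \eqref{G}, the number $X:=\sup_{[t_1,t]}\|\na v\|_2$ satisfies
\[
X\lec\delta\tau^{-1/2}+\tau^{1/4}(\mu X+R^{-5})+R^{-m}.
\]
For a small absolute $c$ this gives $X\le C\mu^2\delta$. By \eqref{threshold} we have $\mu\delta\le C_*^{-4}$, so $X\le\mu/2$ if $C_*$ is large. By continuity the bound holds on the whole interval of existence. Hence $w$ exists on $(0,T)$, and the first two estimates in \eqref{v} hold.

In the smooth case put $n:=\|\na(u+z)\|_2+\|\na v\|_2$. Then $\|n\|_{L^\infty}\lec\mu$ and $\|n\|_{L^2}\lec1$, so $n^2\|\na v\|_2$ is $O(\mu^4\delta)$ in $L^1(0,T)$ and in $L^\infty(0,T)$. By \eqref{agmon}, for any $\epsilon>0$,
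\[
\|\mathcal Q\|_2\le Cn\|\na v\|_2^{1/2}\|Av\|_2^{1/2}\le\epsilon\|Av\|_2+C_\epsilon n^2\|\na v\|_2 .
\]
Maximal regularity for nonnegative self-adjoint operators \cite{dS} gives
\[
\|Av\|_{L^qL^2}\lec_q\|\mathcal Q+G+z\cdot\na z\|_{L^qL^2}.
\]
Both sides are finite on bounded intervals, because $Av\in L^2L^2$ there, and $Av\in L^qL^2$ implies $\mathcal Q\in L^{2q}L^2$. We absorb the term with $\epsilon$ and use \eqref{G} and \eqref{z2}. This shows that $Av$ and $\mathcal Q$ are $O(\mu^4\delta)$ in $L^qL^2$. Since $\na p_v=(I-\PP)(\Delta v-\mathcal Q-G-z\cdot\na z)$, the proof of \eqref{v} is complete.

\section{Optimality}

\subsection{The leading term of the error}\label{sec_rates}
For a symmetric trace-free matrix $S$, a direct computation gives
\[
\curl(x\times Sx)=-3Sx,\qquad\curl(|x|^{-5}x\times Sx)=\na\Phi_S .
\]
Put $b_S:=\curl(\chi|x|^{-5}x\times Sx)$. Let $\Omega=R\Omega_0$ with $\Omega_0\supset B_1$ open, and let $A_0$, $\PP_0$ be the operators of $\Omega_0$. Let $S(t)$ be Lipschitz with $S(0)=0$. To compute the correction $z^S$ of $\na\Phi_{S(t)}$ we may take $b=R^{-4}b_{S(t)}(x/R)$, which gives
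\begin{equation}\label{model}
R^4z^S(R\,\cdot,t)=\int_0^t\ee^{-(t-s)A_0/R^2}\PP_0\big(b_{S'(s)}-R^{-2}\Delta b_{S(s)}\big)\dd s-b_{S(t)}.
\end{equation}
The fields $b_S$ form a finite-dimensional space. By strong continuity of the semigroup, as $R\to\infty$,
\begin{equation}\label{limit}
R^4z^S(R\,\cdot,t)\to(\PP_0-I)b_{S(t)}\quad\text{in }L^2(\Omega_0),\text{ uniformly on bounded time intervals.}
\end{equation}

Now let $\Omega_0=B_1$. The field $a_S:=b_S+3Sx$ is divergence free. On the unit sphere it equals the tangential field $5(Sx-(x\cdot Sx)x)$. Since $Sx$ is a gradient, $\PP_0b_S=a_S$. The second and fourth moments of the sphere give
\begin{equation}\label{numbers}
\int_{B_1}|Sx|^2=\frac{4\pi}{15}|S|^2,\qquad I_S:=\int_{\p B_1}|a_S|^2=25\Big(\frac{4\pi}3-\frac{8\pi}{15}\Big)|S|^2=20\pi|S|^2 .
\end{equation}

\begin{lem}\label{lem_heat}
As $\tau\to0$, $\sqrt{\pi\tau}\,\ip{A_0\ee^{-\tau A_0}a_S}{a_{\tilde S}}\to20\pi\,S:\tilde S$, uniformly for bounded $S,\tilde S$.
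\end{lem}
\begin{proof}
By polarization and finite dimensionality it suffices to treat one $S=\tilde S\neq0$. The function $\Psi(\tau):=\ip{A_0\ee^{-\tau A_0}a_S}{a_S}$ is decreasing. For real $n\ge2$ the spectral theorem gives
\[
J_n:=\min_{\varphi\in\cV}\big(\|\na\varphi\|_2^2+n^2\|\varphi-a_S\|_2^2\big)=n^2\int_0^\infty\ee^{-n^2\tau}\Psi(\tau)\dd\tau .
\]
For an upper bound take $\varphi=a_S-g_n\in\cV$, where
\[
g_n:=\tfrac5n\curl\big((1-|x|^n)\,x\times Sx\big)=|x|^{n+1}a_S(x/|x|)-\tfrac{15}n(1-|x|^n)Sx .
\]
Both $\|\na g_n\|_2^2$ and $n^2\|g_n\|_2^2$ equal $(\frac12+o(1))nI_S$, so $J_n\le(1+o(1))nI_S$.

Conversely, let $\varphi$ be the minimizer and put $g=a_S-\varphi$. Then $\|g\|_2\to0$ by the upper bound, and
\[
I_S=\int_{B_1}\div(x|g|^2)\le3\|g\|_2^2+2\|g\|_2\big(\|\na a_S\|_2+\|\na\varphi\|_2\big)\le o(1)+J_n/n .
\]
Thus the Laplace transform of $\Psi$ is asymptotic to $I_S\lambda^{-1/2}$ as $\lambda\to\infty$. Karamata's Tauberian theorem for monotone functions \cite[Section~1.7]{BGT} gives $\Psi(\tau)\sim I_S(\pi\tau)^{-1/2}$.
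\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rates}]
The claims are scale invariant, so let $L=1$. Put $S(s):=-\frac3{4\pi}\int_0^sQ$. For $|x|\ge C_0$,
\[
\p_t(u-\na\Phi_S)=\Delta u-u\cdot\na u-\na(p-p^0).
\]
By Lemma~\ref{lem_decay}, $u-\na\Phi_S$ is therefore $C_t/R$-admissible on $[0,t]$. By \eqref{zgen}, \eqref{zsmooth} and \eqref{pz}, its correction does not affect the three limits. By \eqref{v}, neither does $v$. So we may replace $w-u$ by $z^S$.

The first limit follows from \eqref{limit} and \eqref{numbers}, since $(\PP_0-I)b_S=3Sx$. By \eqref{zsmooth} and \eqref{pz}, the pressure gradient of $z^S$ equals $-3R^{-5}S'x+O(R^{-3})$ in $L^\infty(0,t;L^2)$. This gives the third limit.

The terms of \eqref{model} that contain $\Delta b_{S(s)}$ and $b_{S(t)}$ are bounded in $H^1(B_1)$. By Lemma~\ref{lem_heat}, the remaining term has Dirichlet integral
\[
\int_0^t\!\!\int_0^t\ip{A_0\ee^{-(2t-s-s')A_0/R^2}a_{S'(s)}}{a_{S'(s')}}\dd s\dd s'
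=20\sqrt\pi\,R\int_0^t\!\!\int_0^t\frac{S'(s):S'(s')}{\sqrt{2t-s-s'}}\dd s\dd s'+o(R).
\]
Undoing the dilation multiplies the Dirichlet integral by $R^{-7}$, which gives the second limit. The double integral in the theorem equals
\[
\int_0^\infty\frac1{\sqrt{\pi\lambda}}\Big|\int_0^t\ee^{-\lambda(t-s)}Q(s)\dd s\Big|^2\dd\lambda,
\]
so it vanishes only if $Q=0$ almost everywhere in $(0,t)$.
\end{proof}

\subsection{Blow-up below the threshold}
Write $\cN(u):=\p_tu-\Delta u+u\cdot\na u$. In this subsection $\PP$ is the Leray projection of $\RR^3$. We use the following result of OpenAI \cite[Theorem~1.1]{OAI}, in the form quoted in \cite[Theorem~1.1]{CCN}; see \cite[Corollary~1.3]{LR} for a simplified proof.

\begin{thm}[\cite{OAI}]\label{thm_packet}
There exist $\mathsf f\in C_0^\infty(\RR^3\times(0,\infty))$ and smooth $U,P$ on $\RR^3\times[0,1)$, supported in a fixed compact set in $x$, such that $\cN(U)+\na P=\mathsf f$, $\div U=0$, $U(0)=0$ and $\limsup_{t\to1}\|U(t)\|_\infty=\infty$.
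\end{thm}

By the energy identity, $U$ and $P$ vanish on some interval $[0,t_0]$. Integrating the equation gives $\int\mathsf f\dd x=0$ for $t\le1$. Also $\|\na U\|_2$ is unbounded, since a strong solution with smooth data and force stays bounded in $H^2$.

The same force causes no singularity in a fast, nearly uniform stream. For the stabilizing effect of a large mean flow on the torus see \cite{CMTZ}.

\begin{lem}\label{lem_sweep}
There are $a_0,\delta_0>0$ with the following property. Let $|\xi|=a_0$, and let $B,g\in C([0,1];H^j)$ for all $j$, with $\div B=0$ and
\[
|B(0,t)-\xi|+\|\na B(t)\|_{W^{3,\infty}}+\|g(t)\|_{H^3}\le\delta_0\qquad(0\le t\le1).
\]
Then the divergence-free solution of $\PP(\cN(Y)+B\cdot\na Y+Y\cdot\na B)=\PP(\mathsf f+g)$, $Y(0)=0$, exists on $[0,1]$, and $\|Y\|_{H^3}\le1$.
\end{lem}
\begin{proof}
Let $Y_0:=\PP\int_0^t\mathsf f(x-(t-s)\xi,s)\dd s$, so that $\p_tY_0+\xi\cdot\na Y_0=\PP\mathsf f$. The integral and each of its spatial derivatives are $O(1/a_0)$, and they are supported in a set of volume $O(a_0)$. Hence $\|Y_0\|_{H^5}\lec a_0^{-1/2}$. Moreover $|\na^jY_0|\le C(a_0)(1+|x|)^{-3}$ for $j\le4$, while $|B-\xi|\lec\delta_0(1+|x|)$. So $Y_0$ solves the equation up to an error whose $H^3$ norm is at most $Ca_0^{-1/2}+C(a_0)\delta_0$. The usual $H^3$ energy estimate, in which $B$ enters only through $\|\na B\|_{W^{3,\infty}}$, gives for $X:=\|Y-Y_0\|_{H^3}$
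\[
X'\le C(1+X)X+Ca_0^{-1/2}+C(a_0)\delta_0,\qquad X(0)=0 .
\]
Choose $a_0$ large, and then $\delta_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_blowup}]
We use cylindrical coordinates $(r,\theta,x_3)$. A field is called axisymmetric if it commutes with the rotations about the $x_3$-axis.

\medskip\noindent\emph{Step 1: the wall creates a difference of size $R^{-m}$.}
Let $S=\operatorname{diag}(-1,-1,2)$, and let $\alpha$ be smooth with $\alpha=0$ near $t=0$ and $\alpha=1$ for $t\ge1$. For $\epsilon\in(0,1]$ put
\[
u_1:=\epsilon\alpha(t)\,40^{-4}b_S(x/40),\qquad f_1:=\cN(u_1)-\na\big(\epsilon\alpha'\chi(x/40)\Phi_S+\tfrac12|u_1|^2\big).
\]
Both fields vanish in $B_{20}$. Outside $B_{40}$ the flow $u_1=\epsilon\alpha\na\Phi_S$ is potential, and so $f_1=0$ there. As $f_1$ is odd, it has mean zero and is the divergence of a smooth tensor supported in $B_{41}$.

Thus Theorem~\ref{thm_main} applies on $(0,2)$, with $L,\mu,K$ bounded uniformly in $\epsilon$. For large $R$ it gives a solution $w_1=u_1+z+v$ on $\Omega$ with force $f_1$. This solution is axisymmetric by uniqueness, and it is smooth because $f_1$ is smooth and vanishes near $t=0$. Since $u_1$ and $z$ are linear in $\epsilon$, the terms $G$ and $z\otimes z$ are quadratic in $\epsilon$. Hence Section~\ref{sec_rem} gives $\|v\|_{H^1}\lec\epsilon^2R^{-m}$, and $\|w_1\|_{H^1}\lec\epsilon$.

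Let $Z:=(\PP_0-I)b_S$. For the ball, $Z=3Sx$, so $Z_3=6x_3$. For the half-space $\{x_3<1\}$, reflection gives $Z=\na\Phi_S(x-2e_3)$, so $Z_3(0)=3/8$. In both cases $Z$ is the gradient of a harmonic function. Therefore $z-\epsilon\alpha R^{-4}Z(x/R)$ solves the Stokes equations in $B_R$. By \eqref{limit} and \eqref{int1}, in $B_{R/2}$ this difference is $o(R^{-4})$ and its gradient is $o(R^{-5})$. For the ball it is also odd. So in both cases it is $o(R^{-m})$ in $B_{20}$.

In $B_{20}$ the field $w_1=z+v$ solves the unforced equations, and $|z|+|\na z|\lec\epsilon R^{-m}$. By \eqref{int2}, $\|w_1\|_{C^j(B_{10})}\lec_j\epsilon R^{-m}$. By interpolation,
\[
\|v\|_{L^\infty(B_{10})}\lec\|v\|_2^{2/5}\|v\|_{C^1(B_{10})}^{3/5}\lec\epsilon^{7/5}R^{-m}.
\]
We now fix a small $\epsilon$ and put $s_0:=\epsilon R^{-m}/4$. For large $R$ and $1\le t<2$,
\begin{equation}\label{seed}
w_1\cdot e_3\ge s_0\ \text{ in }B_{10}\cap\{x_3\ge\tfrac12\},\qquad\|w_1\|_{C^j(B_{10})}\lec_js_0,\qquad\|\p_tw_1\|_2\lec1 .
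\end{equation}
The last bound is the energy estimate for $\p_tw_1$, in which the nonlinear term is absorbed because $\|w_1\|_3\lec\epsilon$.

\medskip\noindent\emph{Step 2: a vortex whose growth rate equals its compression rate.}
Let $\psi=\psi(r,x_3)$ and $W_\psi:=\psi\,e_3\times x$. An axisymmetric field $V$ satisfies $(e_3\times x)\cdot\na V=e_3\times V$. Hence
\[
W_\psi\cdot\na V+V\cdot\na W_\psi=M_\psi V,\qquad M_\psi\xi:=2\psi\,e_3\times\xi+(\xi\cdot\na\psi)\,re_\theta .
\]
Since $\na\psi\perp e_\theta$, we have $|\xi\cdot M_\psi\xi|=|\xi\cdot(\xi\cdot\na)W_\psi|\le\frac12r|\na\psi||\xi|^2$.

Choose $\zeta\in C_0^\infty(-1,1)$ with $\zeta(y)=\frac12-2y$ near $0$, $|\zeta'|\le2$ and $|\zeta|\le\frac23$. Choose a smooth $\vartheta$ with $|\vartheta'|\le1$, $\vartheta=0$ on $[-1,1]$ and $\vartheta=\pi/2$ outside $(-3,3)$. Put $\psi_2:=\zeta(\log r)\cos\vartheta(x_3)$ and $M_2:=M_{\psi_2}$. Then $\psi_2\in C_0^\infty(B_5)$ and $r^2|\na\psi_2|^2\le4\cos^2\vartheta+4\sin^2\vartheta=4$. Therefore
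\begin{equation}\label{rate}
|\xi\cdot M_2\xi|\le|\xi|^2,\qquad\kappa(W_{\psi_2})\le1 .
\end{equation}
On $\{r=1,\ |x_3|\le1\}$ we have $M_2e_r=-e_\theta$, $M_2e_\theta=-e_r$ and $M_2e_3=0$. So $e_r+e_\theta$ attains equality in \eqref{rate}. This is Rayleigh's centrifugal instability, and we use a localized short wave as in \cite{Bay}. A force sustaining an unstable vortex is also the starting point of \cite{ABC}.

Put
\[
N:=\log R,\quad\rho:=N^{-4},\quad k:=N^8,\quad\lambda:=N^9,\quad\Gamma:=N^{200},\quad\sigma:=N^{370}.
\]
Fix $0\ne\phi_0\in C_0^\infty((-1,1)\times(\frac12,1))$ and let $\phi:=\phi_0((r-1)/\rho,x_3)$. Define
\[
\psi_1:=k^{-1}\phi\sin kx_3,\qquad M_1:=M_{\psi_1},\qquad\eta:=\phi\cos(kx_3)\,e_\theta-\curl(\psi_1e_\theta).
\]
Then $\div\eta=0$ and $|\na^jM_i|\lec_jk^j$ for $i=1,2$. The support of $\phi$ has volume $O(\rho)$, and on it
\[
\eta=\phi\cos(kx_3)(e_r+e_\theta)+O(\rho),\qquad M_1w_1=r\phi\cos(kx_3)(w_1\cdot e_3)\,e_\theta+O(\rho s_0).
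\]
Also $\int\phi^2\cos^2kx_3\gtrsim\rho$. With \eqref{seed} we obtain, for $1\le t<2$,
\begin{equation}\label{eta}
\begin{gathered}
\|\eta\|_1\lec\rho,\qquad\|\eta\|_2\lec\rho^{1/2},\qquad\|M_2^T\eta+\eta\|_2\lec\rho^{3/2},\\
\|M_1w_1\|_2\lec\rho^{1/2}s_0,\qquad\ip{M_1w_1}\eta\gtrsim\rho s_0,\qquad|\ip{M_2w_1}\eta|\lec\rho^2s_0 .
\end{gathered}
\end{equation}
For the last bound, integrate the main term of $\eta$ by parts in $x_3$.

\medskip\noindent\emph{Step 3: amplification.}
Let $\tau:=\sigma(t-1)$. Take $\beta_1\in C_0^\infty(0,1)$ and $\beta_2\in C_0^\infty(1,6N-1)$, with values in $[0,1]$ and $|\beta_i'|\lec1$, such that
\[
\int\beta_1=c_1,\qquad\int\beta_2=\log(\Gamma/s_0)=mN+O(\log N).
\]
The small constant $c_1$ is fixed below. Put
\[
W:=\sigma\big(\beta_1(\tau)W_{\psi_1}+\beta_2(\tau)W_{\psi_2}\big),\qquad M:=\beta_1M_1+\beta_2M_2,\qquad\Theta(\tau):=\int_0^\tau\beta_2 .
\]
The field $w_1+W$ solves the no-slip problem with force $f_1+\cN(w_1+W)-\cN(w_1)$. Let $\bar u=u_1+W+V$ be the solution on $\RR^3$ with this force and zero initial data. Then $V$ is axisymmetric and vanishes for $t\le1$. Since $u_1$ and $W$ have disjoint supports,
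\begin{equation}\label{Veq}
\p_\tau V+\PP MV=\PP Mw_1+\sigma^{-1}\mathcal E,\qquad\mathcal E:=\Delta V-\PP(u_1\cdot\na V+V\cdot\na u_1+V\cdot\na V).
\end{equation}

Let $X^2:=\sum_{|\nu|\le6}\lambda^{-2|\nu|}\|\p^\nu V\|_2^2$. In the energy estimate for $X^2$, the commutators with $M$ contribute $O(k\lambda^{-1}X^2)$. The term $\mathcal E$ contributes at most $C\sigma^{-1}(1+\|V\|_{H^6})\|V\|_{H^6}^2$. By \eqref{rate} and \eqref{seed},
\[
\frac{\mathrm dX}{\mathrm d\tau}\le\Big(\beta_2+C\beta_1+\frac CN+C\sigma^{-1}\lambda^{18}(1+X)\Big)X+C(\beta_1+\beta_2)s_0 .
\]
While $X\le N\Gamma$ we have $\sigma^{-1}\lambda^{18}(1+X)\le1/N$. Gronwall's inequality and continuity therefore show that $V$ exists and is smooth for $0\le\tau\le6N$, with
\begin{equation}\label{X}
X\lec s_0\ee^\Theta\le\Gamma,\qquad\|V\|_{H^6}\lec N^{254},\qquad\sigma^{-1}\|\mathcal E\|_2\le N^{-100}X .
\end{equation}

For a lower bound consider $J:=\ip V\eta$. By \eqref{Veq},
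\[
J'=\ip{Mw_1}\eta-\ip V{M^T\eta}+O(N^{-100}X).
\]
For $\tau\le1$, the $L^2$ estimate for \eqref{Veq} and \eqref{eta} give $\|V\|_2\lec(c_1\rho^{1/2}+N^{-100})s_0$. Hence
\[
J(1)\ge(c\,c_1-Cc_1^2)\rho s_0-CN^{-100}s_0,
\]
with $c,C$ independent of $c_1$. We fix $c_1$ so small that $J(1)\gtrsim\rho s_0$. For $\tau\ge1$, \eqref{eta} and \eqref{X} give $J'=\beta_2J+O(\rho^{3/2}s_0\ee^\Theta)$. Since $N\rho^{3/2}=\rho/N$, it follows that $J\gtrsim\rho s_0\ee^\Theta$ on $[1,6N]$.

At the time $t_2:=1+(6N-1)/\sigma$ we thus have $J\gtrsim\rho\Gamma$. As $\|\eta\|_1\lec\rho$, there is $x_0\in B_2$ with
\begin{equation}\label{fast}
N^{200}\lec|V(x_0,t_2)|\lec N^{254}.
\end{equation}
On the other hand $\kappa$ is subadditive, so \eqref{rate} and \eqref{X} give
\begin{equation}\label{K}
\int_0^{t_2}\kappa(\bar u)\dd t\le C+\int\beta_2+C\sigma^{-1}N^{255}\le mN+C\log N .
\end{equation}

\medskip\noindent\emph{Step 4: the singularity.}
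We bring the flow in $\Omega$ to rest near $x_0$ and insert a small copy of $U$ there, following the gluing in \cite{CCN}. Put $\ell:=a_0/|V(x_0,t_2)|$ and $T:=t_2+\ell^2$. By \eqref{fast}, $N^{-254}\lec\ell\lec N^{-200}$. So $\sigma\ell^2\le1$, and \eqref{X} holds up to time $T$. Note that $W=0$ on $[t_2,T]$.

The field $d:=w_1-\cT_{10}w_1$ is divergence free, is supported in $B_{10}$ and equals $w_1$ in $B_5$. By \eqref{seed}, $\|d\|_{H^j}\lec_js_0$ and $\|\p_td\|_2\lec1$. Take a smooth $\beta_3(t)\in[0,1]$ that vanishes for $t\le t_2$, equals $1$ for $t\ge t_2+t_0\ell^2$, and has $|\beta_3'|\lec\ell^{-2}$. Let $U_\ell$ and $\mathsf f_\ell$ be $\ell^{-1}U$ and $\ell^{-3}\mathsf f$ evaluated at $((x-x_0)/\ell,(t-t_2)/\ell^2)$, extended by zero to $t<t_2$. Define
\[
w:=w_1+W-\beta_3d+U_\ell,\qquad f:=f_1+\cN(w_1+W-\beta_3d)-\cN(w_1)+\mathsf f_\ell .
\]
For $t\ge t_2+t_0\ell^2$ the field $w_1+W-\beta_3d$ vanishes in $B_5$, so it does not interact with $U_\ell$. Thus $w$ is the strong solution on $\Omega$ with force $f$ on every interval $(0,T')$, $T'<T$. Both $\|w\|_\infty$ and $\|\na w\|_2$ are unbounded as $t\to T$. This proves (ii).

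The force $f$ is smooth up to time $T$, is supported in $\overline{B_{40}}$, and satisfies $\|f\|_{L^\infty L^2}\le N^C$. It has mean zero, because $f_1$ and $\mathsf f_\ell$ do, and $W-\beta_3d$ is divergence free with compact support. Applying the Bogovski\u\i\ operator of $B_{41}$ to each component gives $f=\div F$ with $F$ smooth and $\|F\|_{L^\infty L^2}\le N^C$. So \eqref{data} holds with $L\le N^C$.

The solution on $\RR^3$ with force $f$ equals $\bar u$ for $t\le t_2$. On $[t_2,T]$ we have
\[
\PP\big(f-\cN(\bar u-\beta_3d)\big)=\PP(\mathsf f_\ell+\bar g),\qquad\bar g:=\beta_3\big((\bar u-w_1)\cdot\na d+d\cdot\na(\bar u-w_1)\big),
\]
and $\|\bar g\|_{H^3}\lec s_0N^{254}$. Let $B$ and $g$ be $\ell(\bar u-\beta_3d)$ and $\ell^3\bar g$ evaluated at $(x_0+\ell x,t_2+\ell^2t)$. Put $\xi:=\ell V(x_0,t_2)=B(0,0)$, so that $|\xi|=a_0$. On $[t_2,T]$ the equation for $\bar u$ and \eqref{X} give $\|\p_t\bar u\|_\infty\lec(1+\|\bar u\|_{H^6})^2\lec N^{508}$. Hence
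\[
|B(0,t)-\xi|\lec\ell^3N^{508}+\ell s_0,\qquad\|\na B\|_{W^{3,\infty}}\lec\ell^2N^{254},\qquad\|g\|_{H^3}\lec s_0N^{254}.
\]
All three bounds tend to zero as $R\to\infty$, so Lemma~\ref{lem_sweep} applies. In the rescaled variables the solution is $B+Y$ with $\|Y\|_{H^3}\le1$. Therefore $u$ is smooth on $[0,T]$ and $\mu\le N^C$. By scale invariance the interval $[t_2,T]$ contributes at most $\int_0^1\|\na(B+Y)\|_\infty\lec1$ to $K$. Together with \eqref{K} this gives $\ee^K\le R^mN^C$, which proves (i).
\end{proof}

\end{document}
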